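\documentclass[aps,prd,nofootinbib]{revtex4-2}
\usepackage{amsmath,amssymb,hyperref}

\begin{document}

\title{Exact Duration--Redshift Relations for Supernovae, GRBs, and QSOs\\
and a Self-Calibrating Test of Cosmological Time Dilation}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Cosmological time dilation (CTD) is seen clearly in Type Ia supernovae (SNe~Ia), weakly in gamma-ray bursts (GRBs), and inconsistently in quasars (QSOs). A recent unified treatment assigns the scaling $(1+z)^{1-b/4}$ to the first two classes and $(1+z)^{-1-b/4}$ to the third, where $b$ is a lapse parameter. I replace these scalings by exact relations for the durations that surveys measure. The main result applies to any accretion flow that scales with black hole mass, with no restriction on its temperature profile, its variability mechanism, the timescale estimator, or the survey baseline. If the measured timescale varies locally as $M^{\gamma}L^{\beta}\lambda_{\rm rest}^{\alpha}(1+z)^{\hat n}$, the true dilation exponent is $n=\hat n/(\gamma+\beta+\alpha/4)$. With accurate masses and luminosities, this holds under arbitrary evolution of the mass and Eddington-ratio distributions. For a scale-free population it holds with noisy masses or none. The correction in the general case is an explicit covariance. Existing quasar tests identify $\hat n$ with $n$, although the denominator is about one half for the leading sample. I also show that standard dilation can produce a true null result: in a flux-limited, scale-free population of self-similar thin disks, the light curves depend on redshift only through a stretch $D_A^{3/4}$, where $D_A$ is the angular diameter distance. This stretch is constant to $\pm5\%$ over $0.8\le z\le3$. A similar cancellation occurs in GRB pulse tails, and $b$ drops out once $z$ is defined spectroscopically.
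\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}
\label{sec:intro}

In an expanding universe, two signals sent a proper time $\Delta\tau$ apart are received a time $(1+z)\Delta\tau$ apart. This prediction does not involve the field equations, which makes CTD a direct test of the origin of the redshift. The test is usually stated as a measurement of the exponent $n$ in a dilation factor $(1+z)^n$.

The outcome depends on the sources used. SNe~Ia give $n=1$~\cite{Goldhaber,Blondin}, now to about one percent~\cite{DES}. GRB durations show no clean trend~\cite{Kocevski,Littlejohns}. For quasars, Hawkins found nearly identical observer-frame power spectra at low and high redshift~\cite{Hawkins01,Hawkins10}. Lewis and Brewer detected dilation after controlling for luminosity and rest wavelength~\cite{LB23}, and the refined analysis of Brewer, Lewis, and Li gives an exponent $1.14\pm0.34$~\cite{BLL}.

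Lee~\cite{Lee} proposed a common interpretation of these results within the Generalized Cosmological Time (GCT) framework. There, SNe~Ia and GRBs are fixed clocks with $\tau_{\rm obs}\propto(1+z)^{1-b/4}$, where $b\approx-0.04$. Quasars acquire an extra factor $(1+z)^{-2}$ because a fixed filter samples smaller disk radii at higher redshift, a mechanism that goes back to Baganoff and Malkan~\cite{Baganoff}. The resulting law is
\begin{equation}
\tau_{\rm QSO,obs}\propto(1+z)^{-1-b/4}.
\label{eq:Lee}
\end{equation}

Three problems remain. First, Eq.~\eqref{eq:Lee} is not a null result, since it halves the timescale between $z=1$ and $z=3$. Second, it follows one black hole with one temperature profile, whereas surveys select different objects at different redshifts and measure a wavelength dependence weaker than $\lambda^2$~\cite{Stone,BLL}. Third, fitted quasar timescales depend on the length of the light curve~\cite{Kozlowski,Stone,Zhou}. A fixed observing baseline is shorter in the rest frame of a more distant source, so the fitted redshift exponent need not equal $n$. The last problem affects the detections as well as the null results.

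In this work, I address all three by using symmetries of the whole light curve in place of a model for one timescale. The central result, Eq.~\eqref{eq:sumrule}, expresses $n$ through four exponents of a single regression. The bias of the estimator cancels from it exactly, and it contains Eq.~\eqref{eq:Lee} as a special case. The second result, Eq.~\eqref{eq:null}, shows that the disk model of Ref.~\cite{Lee} does give a null result once quasars are compared at equal flux. The results are analytic consequences of hypotheses stated in the text, and the comparisons with observation use only published numbers.

Section~\ref{sec:framework} derives the path factor and a general law for measured durations, and states the mass-similarity hypothesis. Section~\ref{sec:sources} treats the three source classes. Section~\ref{sec:discussion} compares the results with published exponents and with earlier work, and Section~\ref{sec:conclusion} concludes.

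\section{Theoretical Framework: Propagation, Measurement, and Mass Similarity}
\label{sec:framework}

Throughout, $Z\equiv1+z$, and $S(z)$ is the ratio of a received time interval to the emitted one. With $D_L$ the luminosity distance, I define
\begin{equation}
n\equiv\frac{d\ln S}{d\ln Z},\qquad D\equiv\frac{D_L}{Z^2},\qquad \delta\equiv\frac{d\ln D}{d\ln Z}.
\end{equation}
In a metric theory with photon conservation, $D$ is the angular diameter distance $D_A$~\cite{Etherington}. A source with isotropic-equivalent specific luminosity $L(t,\nu)$ is observed with flux density
\begin{equation}
F(t,\nu)=\frac{L(t/S,\,Z\nu)}{4\pi Z^3D^2}.
\label{eq:flux}
\end{equation}

\subsection{The Path Factor for an Arbitrary Lapse}
\label{subsec:path}

Take $ds^2=-N^2c^2dt^2+a^2d\vec x^{\,2}$. Two light signals between a comoving emitter and observer have the same value of $\int N\,dt/a$, so $dt_o/dt_e=N_ea_o/(N_oa_e)$. Let local clocks run as $d\tau_e=K_e\,dt_e$ and $d\tau_o=K_o\,dt_o$, with arbitrary rates $K_e$ and $K_o$. Then
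\begin{equation}
S=\frac{K_o}{K_e}\,\frac{N_e}{N_o}\,\frac{a_o}{a_e}.
\end{equation}
The shielding prescription of Ref.~\cite{Lee} is $K_e=K_o=a_o=1$ and $N=a^{b/4}$, which gives $S=a_e^{-(1-b/4)}$.

Successive wave crests of a spectral line are also two light signals. If local physics is unchanged, as GCT assumes, the line has its laboratory period on the emitter's clock. Its received period is therefore $S$ times the laboratory period. The received and laboratory waves have the same speed in the spectrograph, so their wavelengths are in the same ratio. Hence
\begin{equation}
S=Z
\label{eq:SZ}
\end{equation}
for every $N$, $K_e$, and $K_o$. This is the classical argument~\cite{Synge}, and shielding does not alter it. The exponent $1-b/4$ appears only if one also sets $Z=1/a_e$, which is not the spectroscopic redshift of a shielded source.

I nevertheless keep $n$ free below, because it is the quantity that a CTD test should measure. Substituting $n=1-b/4$ allows a direct comparison with Ref.~\cite{Lee}.

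\subsection{Observables: The Law for Measured Durations}
\label{subsec:master}

A survey has three scales. Its epochs, time bins, and timescale priors are fixed multiples of a baseline $W$. Its filters are fixed profiles scaled to a wavelength $\lambda$. Its noise levels and thresholds are fixed multiples of a flux density $f$. By Eq.~\eqref{eq:flux}, the signal in these units is
\begin{equation}
X(s,x)\equiv\frac{F(Ws,\,cx/\lambda)}{f}
=\frac{L\big((W/S)\,s,\;cx/(\lambda/Z)\big)}{4\pi Z^3D^2f}.
\end{equation}
Let $\hat\tau$ be the measured duration. Both $\hat\tau/W$ and the decision to include a source are functions of $X$ and of the dimensionless noise. The mean $m$ of $\ln\hat\tau$ over the included sources therefore has the form
\begin{equation}
m=\ln W+\mathcal G\Big(\ln\frac WS,\;\ln\frac\lambda Z,\;\ln(Z^3D^2f);\;z\Big),
\end{equation}
where the last argument represents evolution of the parent population. Here and below, such averages are assumed to be finite and continuously differentiable.

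Let $\mathcal G_i$ be the derivative with respect to the $i$th argument, and define
\begin{equation}
w\equiv\frac{\partial m}{\partial\ln W}=1+\mathcal G_1,\qquad
\alpha\equiv\frac{\partial m}{\partial\ln\lambda}=\mathcal G_2,\qquad
\varphi\equiv\frac{\partial m}{\partial\ln f}=\mathcal G_3 .
\end{equation}
Writing $\epsilon$ for the derivative with respect to $\ln Z$ through the last argument alone, the chain rule gives
\begin{equation}
\frac{dm}{d\ln Z}=
\underbrace{n\,(1-w)}_{\text{path and baseline}}
-\underbrace{\alpha}_{\text{bandpass}}
+\underbrace{(3+2\delta)\,\varphi}_{\text{threshold}}
+\underbrace{\epsilon}_{\text{evolution}} .
\label{eq:master}
\end{equation}
The three laws of Ref.~\cite{Lee} are the cases $w=\varphi=\epsilon=0$, with $\alpha=0$ for transients and $\alpha=2$ for quasars.

Dilation enters Eq.~\eqref{eq:master} only through $n(1-w)$. An estimator that saturates at a fixed fraction of the baseline has $w=1$ and shows no dilation, whatever the value of $n$. A quantitative test must therefore calibrate $1-w$.

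\subsection{Mass Similarity of Accretion Flows}
\label{subsec:similarity}

For quasars, the calibration follows from one physical hypothesis. Let $M$ be the black hole mass in units of a fiducial mass.

\medskip
\noindent\textit{Mass similarity.} The continuum luminosity has the form
\begin{equation}
L(t,\nu)=M^{5/4}\,J\big(t/M,\;M^{1/4}\nu\big),
\label{eq:similarity}
\end{equation}
where $J$ is a random function. Its distribution may depend in any way on the dimensionless source parameters, such as the Eddington ratio $\dot m$, spin, and inclination. At fixed values of these, it does not depend on $M$.
\medskip

The hypothesis expresses a familiar scaling of radiation-dominated accretion~\cite{SS}. Multiply the mass and all lengths and times by $k$, keep velocities fixed, and divide the density $\rho$, the magnetic and radiation energy densities, and the frequency-integrated intensity by $k$. The conservation laws and the induction equation are homogeneous under this map. Optical depths $\int\kappa\rho\,d\ell$ are unchanged for a constant scattering opacity $\kappa$. If gas pressure and self-gravity are negligible, solutions therefore map to solutions with the same $\dot m$.

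The surface flux scales as $k^{-1}$, so a thermally radiating surface has $T\propto k^{-1/4}$. The luminosity is an integral of the Planck function $B_\nu(gT)$ over the image of the flow. The area of the image scales as $k^2$, and the relativistic frequency shift $g$ is unchanged. Since $B_\nu(k^{-1/4}T)=k^{-3/4}B_{k^{1/4}\nu}(T)$, Eq.~\eqref{eq:similarity} follows.

The disk of Ref.~\cite{Lee} is a special case. At a fixed radius $r$ in gravitational units, it has $T^4\propto\dot m/(Mr^3)$ and a Keplerian time proportional to $Mr^{3/2}$. Equation~\eqref{eq:similarity} also allows an inner edge, other temperature profiles, light bending, light-travel delays, and nonlinear, non-Gaussian fluctuations with any dependence on $\dot m$.

\section{Measured Time Dilation in SNe, GRBs, and QSOs}
\label{sec:sources}

\subsection{Type Ia Supernovae: The Unmodified Path Factor}
\label{subsec:SNe}

Supernova analyses compare light curves at matched rest wavelengths, which removes the term $\alpha$. To the extent that the fitted width is insensitive to the observing window and the noise level, $w=\varphi=0$, and Eq.~\eqref{eq:master} reduces to $n+\epsilon$. The Dark Energy Survey finds $1.003\pm0.005\,({\rm stat})\pm0.010\,({\rm sys})$~\cite{DES}. This tests Eq.~\eqref{eq:SZ} together with the absence of evolution. It neither favors nor bounds any value of $b$, because all values give $n=1$.

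\subsection{Gamma-Ray Bursts: Cancellation in Pulse Tails}
\label{subsec:GRB}

The interval between two given GRB pulses is dilated by $S$. The length of one pulse behaves differently, as the standard curvature model~\cite{Fenimore,Kumar} shows.

Let a thin shell with speed $V$ and Lorentz factor $\Gamma$ flash at radius $R$. The emission is isotropic in the comoving frame, with an arbitrary energy spectrum $\mathcal E(\nu')$. Photons from polar angle $\theta$ have Doppler factor $g=[\Gamma(1-V\cos\theta/c)]^{-1}$. Relative to a signal sent at launch, they arrive at
\begin{equation}
t=\frac RV-\frac Rc\cos\theta=\frac{t_c}{g},\qquad t_c\equiv\frac{R}{V\Gamma}.
\end{equation}
A fraction $|d\cos\theta|/2=c\,dt/2R$ of the shell is seen during $dt$, and the energy per unit frequency and solid angle is boosted by $g^2$. Thus
\begin{equation}
L(t,\nu)=\frac{c}{2R}\Big(\frac{t_c}{t}\Big)^2\mathcal E\Big(\frac{\nu t}{t_c}\Big),\qquad t_0\le t\le t_1,
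\end{equation}
where $t_0$ and $t_1$ correspond to the axis and the edge of the shell. For $S=Z$ the product $\nu t$ is invariant, and Eq.~\eqref{eq:flux} gives
\begin{equation}
F(t,\nu)=\frac{1}{4\pi ZD^2}\,\frac{c}{2R}\Big(\frac{t_c}{t}\Big)^2\mathcal E\Big(\frac{\nu t}{t_c}\Big),\qquad Zt_0\le t\le Zt_1 .
\end{equation}
Redshift changes the normalization and the end points, but it leaves the curve between them unstretched.

For $\mathcal E\propto\nu'^{-\zeta}$ with $\zeta>-2$, the tail falls below the threshold $f$ at
\begin{equation}
t_f\propto\big(ZD^2f\big)^{-1/(2+\zeta)},
\label{eq:GRB}
\end{equation}
provided that $Zt_0<t_f<Zt_1$. This agrees with Eq.~\eqref{eq:master} for $n=1$, $w=\epsilon=0$, $\alpha=\zeta/(2+\zeta)$, and $\varphi=-1/(2+\zeta)$.

The time above threshold, $t_f-Zt_0$, therefore decreases with redshift wherever $ZD^2$ increases. In flat $\Lambda$CDM with $\Omega_m=0.3$, this is the range $z\lesssim3.8$. Equation~\eqref{eq:GRB} is a closed form for the effect that Kocevski and Petrosian found in simulated bursts~\cite{Kocevski}. The effect reverses the sign of the trend, so it cannot be treated as scatter about $(1+z)^{1-b/4}$.

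\subsection{Quasars: A Sum Rule for the Dilation Exponent}
\label{subsec:sumrule}

Assume Eq.~\eqref{eq:similarity}, and let $\hat\tau$ be any timescale computed from the fractional light curve. The estimator may be biased or based on a wrong stochastic model. I require only that the sampling pattern and the fractional photometric noise have the same distribution for all objects. This can be arranged by degrading the better light curves.

Write $\mu=\ln M$ and $\lambda_r=\lambda/Z$. Let $\omega$ collect all dimensionless variables: the source parameters, the realization of $J$, and the fractional measurement errors. By Eqs.~\eqref{eq:flux} and \eqref{eq:similarity}, the fractional light curve depends only on $\omega$, $W/(SM)$, and $\lambda_r/M^{1/4}$. Hence, for some function $y$,
\begin{equation}
Y\equiv\ln\hat\tau=\ln W+y\Big(\omega;\;\ln\frac WS-\mu,\;\ln\lambda_r-\frac\mu4\Big).
\label{eq:Y}
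\end{equation}
The catalogued mass $\hat M$ and bolometric luminosity $\hat L$ can be written as
\begin{equation}
u\equiv\ln\hat M=\mu+e(\omega),\qquad v\equiv\ln\hat L=\mu+l(\omega).
\label{eq:catalog}
\end{equation}
Here $e$ is the mass error, and $l$ is $\ln\dot m$ plus the luminosity error and a constant. The errors may be large and correlated.

Let the parent population be $\psi(\mu,\omega;z)\,d\mu\,P(d\omega)$, where $P$ is a fixed probability distribution. The positive density $\psi$ carries the mass function and all evolution. I assume that it may be differentiated under the integrals below. Selection on $(u,v,z)$ is allowed, since it does not affect averages at fixed $(u,v,z)$.

To compute such an average, change variable from $\mu$ to $u$ at fixed $\omega$, with unit Jacobian. The difference $\eta\equiv v-u=l-e$ depends on $\omega$ alone. Let $P_\eta$ be $P$ conditioned on $\eta$, and set
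\begin{equation}
\xi_1=\ln\frac WS-u,\qquad \xi_2=\ln\lambda_r-\frac u4 .
\end{equation}
The mean of $Y$ at fixed $(u,v,z)$ is then $m=\ln W+H$, with
\begin{equation}
H(\xi_1,\xi_2;u,\eta,z)=
\frac{\int y(\omega;\,\xi_1+e,\,\xi_2+e/4)\;\psi(u-e,\omega;z)\,P_\eta(d\omega)}
{\int\psi(u-e,\omega;z)\,P_\eta(d\omega)} .
\label{eq:H}
\end{equation}
At fixed $(\xi_1,\xi_2,\eta)$, the variables $u$ and $z$ enter only through $\psi$. The quotient rule gives
\begin{equation}
\frac{\partial H}{\partial u}={\rm Cov}\Big(Y,\frac{\partial\ln\psi}{\partial\mu}\Big)\equiv C_M,\qquad
\frac{\partial H}{\partial\ln Z}={\rm Cov}\Big(Y,\frac{\partial\ln\psi}{\partial\ln Z}\Big)\equiv C_z,
\label{eq:cov}
\end{equation}
where the covariances are taken among quasars with the same $(u,v,z)$.

Define $\gamma$, $\beta$, $\alpha$, $\hat n$, and $w$ as the partial derivatives of $m$ with respect to $u$, $v$, $\ln\lambda_r$, $\ln Z$, and $\ln W$. They are the local exponents in
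\begin{equation}
\hat\tau\propto\hat M^{\gamma}\hat L^{\beta}\lambda_r^{\alpha}Z^{\hat n}W^{w}.
\end{equation}
Raising $u$ and $v$ together leaves $\eta$ fixed. With $H_i=\partial H/\partial\xi_i$, it follows that
\begin{equation}
w=1+H_1,\qquad \alpha=H_2,\qquad \gamma+\beta=-H_1-\tfrac14H_2+C_M,\qquad \hat n=-nH_1+C_z .
\end{equation}
Eliminating $H_1$ and $H_2$ leaves two identities,
\begin{equation}
\Sigma\equiv\gamma+\beta+\frac\alpha4=1-w+C_M,\qquad
\hat n=n\,\Sigma+C_z-nC_M .
\label{eq:general}
\end{equation}

Both covariances vanish in each of the following cases.
\begin{enumerate}
\item[(A)] \textit{Accurate catalog, arbitrary evolution.} The masses and luminosities are exact, and $\psi$ is any function of $(M,\dot m,z)$. Then $\psi$ is constant in the integrals of Eq.~\eqref{eq:H} and cancels.
\item[(B)] \textit{Scale-free population, arbitrary errors.} The mass function is a power law with any evolution of its normalization, $\psi=\Phi(z)\exp(-p\mu)$. Then $\psi(u-e,\omega;z)=\Phi(z)\exp(-pu)\exp(pe)$, and the first two factors cancel. The mass may also be omitted from the regression. This is the choice $u=v$, for which $\gamma+\beta$ is simply the luminosity exponent.
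\end{enumerate}
In either case $\Sigma=1-w$, and whenever $\Sigma\neq0$,
\begin{equation}
\boxed{\;n=\frac{\hat n}{\gamma+\beta+\alpha/4}\;}
\label{eq:sumrule}
\end{equation}
This is the main result. Raising the mass at fixed $\dot m$ and $\lambda_r/M^{1/4}$ stretches a light curve by a known factor. The denominator is the response of the estimator to that known stretch, and the numerator is its response to the cosmological one.

In a fixed observed band, $\lambda_r\propto Z^{-1}$. The redshift trend at fixed mass and luminosity is therefore
\begin{equation}
\hat n-\alpha=n(\gamma+\beta)-\Big(1-\frac n4\Big)\alpha .
\label{eq:band}
\end{equation}
The Keplerian time at the Wien radius has $(\gamma,\beta,\alpha)=(0,\tfrac12,2)$. Equation~\eqref{eq:band} then gives $n-2$, which is Eq.~\eqref{eq:Lee} for $n=1-b/4$.

\paragraph*{Finite form.}
In cases (A) and (B), the cancellation in Eq.~\eqref{eq:H} holds with $y$ replaced by any function of the sampled fractional light curve. The whole distribution of that light curve thus depends only on $(\xi_1,\xi_2,\eta)$. For $S=Z^n$, two sets of quasars monitored with the same sampling are statistically identical in the observer frame if
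\begin{equation}
\frac{\hat M_2}{\hat M_1}=\frac{\hat L_2}{\hat L_1}=\Big(\frac{Z_2}{Z_1}\Big)^{-n},\qquad
\frac{\lambda_2}{\lambda_1}=\Big(\frac{Z_2}{Z_1}\Big)^{1-n/4}.
\label{eq:twins}
\end{equation}
For example, take the $g$ and $i$ bands, with $\lambda_2/\lambda_1=1.66$, and neglect the difference in their profiles. If $n=1$, quasars at $z=0.8$ in $g$ must vary like quasars of half the mass and luminosity at $z\simeq2.5$ in $i$. A permutation test on independent pairs matched in this way is valid at any sample size and requires no timescale fit.

\paragraph*{Single-band form.}
In case (B), one filter suffices. Let $v$ now be the logarithm of the measured $\nu L_\nu$ in the monitored band, so that a flux limit is a selection on $(v,z)$. Consider the shift $\mu\to\mu+\ln k$, $W/S\to kW/S$, $\lambda_r\to k^{1/4}\lambda_r$. It leaves $Y-\ln W$ unchanged, raises $v$ by $\ln k$, and multiplies $\psi$ by a constant. Therefore
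\begin{equation}
m=\ln W+H\Big(\ln\frac WS-v,\;\ln\frac\lambda Z-\frac v4\Big),\qquad v=\ln\big(4\pi Z^4D^2\,\nu F\big).
\end{equation}
The flux exponent is $\beta=\partial m/\partial\ln F=-H_1-H_2/4$. The redshift exponent at fixed flux is $-nH_1-H_2+(4+2\delta)\beta$. Substituting $H_1=w-1$ and $H_2=4(1-w-\beta)$ gives
\begin{equation}
\frac{\partial m}{\partial\ln Z}\Big|_{F,\lambda}=(n-4)(1-w)+(8+2\delta)\,\beta .
\label{eq:singleband}
\end{equation}
Neither the mass nor the wavelength exponent appears, and $w$ can be measured by rescaling the sampling pattern within well-sampled light curves. For $n=1$, a survey shows no trend at fixed flux if and only if $\beta=3(1-w)/(8+2\delta)$.

\paragraph*{Sharpness.}
Mass similarity imposes no further relation among $\gamma$, $\beta$, and $\alpha$. To see this, let $U$ be a positive stationary process with a finite correlation time, and take $J(s,x)=\dot mJ_0(x)\,U(s\,x^{\alpha}\dot m^{-\beta})$. The observed correlation time is proportional to $SM^{1-\beta-\alpha/4}L^\beta\lambda_r^\alpha$, with $\alpha$ and $\beta$ arbitrary.

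Some restriction on evolution is also unavoidable. If a hidden parameter replaces $J(s,x)$ by $J(s/Z^{\Delta},x)$, then Eq.~\eqref{eq:flux} yields exactly the data produced by the exponent $n+\Delta$. No light-curve statistic can distinguish the two.

\subsection{Quasars: Exact Cancellation in Flux-Limited Samples}
\label{subsec:null}

I now specialize to the disk of Ref.~\cite{Lee}, with $T\propto R^{-3/4}$, Keplerian timescales, and no inner edge. Its stochastic version is a temperature field $\vartheta(\vec r,s)$, in gravitational units, that obeys
\begin{equation}
\vartheta(k\vec r,\,k^{3/2}s)\overset{d}{=}k^{-3/4}\,\vartheta(\vec r,s)\qquad\text{for all }k>0 .
\label{eq:Kepler}
\end{equation}
The symbol $\overset{d}{=}$ denotes equality in distribution of the whole field. The fluctuations are otherwise arbitrary, subject to a finite mean flux, and may depend on $\dot m$. Neglecting Doppler shifts and light-travel times,
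\begin{equation}
J(s,x)\propto x^3\int\frac{d^2r}{\exp[x/\vartheta(\vec r,s)]-1}.
\end{equation}
Substituting $\vec r=k\vec r\,'$ and using Eq.~\eqref{eq:Kepler} gives $J(k^{3/2}s,k^{-3/4}x)\overset{d}{=}k^{2-9/4}J(s,x)$. With $q=k^{3/4}$, this reads
\begin{equation}
J(s,x)\overset{d}{=}q^{1/3}J(q^2s,\,x/q).
\end{equation}
Choosing $q=ZM^{1/4}$ in Eqs.~\eqref{eq:flux} and \eqref{eq:similarity} yields
\begin{equation}
F(t,\nu)\overset{d}{=}A\,J(t/\Theta,\,\nu),\qquad
A=\frac{M^{4/3}}{4\pi Z^{8/3}D^2},\qquad
\Theta=\frac{S\,M^{1/2}}{Z^2}.
\label{eq:ATheta}
\end{equation}
Mass and redshift thus enter the multiband light curve only through a flux scale $A$ and a time scale $\Theta$.

Holding $M$ fixed reproduces Eq.~\eqref{eq:Lee}. A flux-limited survey, however, selects on $A$. Since $M^{1/2}=(4\pi A)^{3/8}ZD^{3/4}$,
\begin{equation}
\boxed{\;\Theta=\frac SZ\,D^{3/4}\,(4\pi A)^{3/8}\;}
\label{eq:null}
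\end{equation}
For $S=Z$, the explicit redshift dependence cancels. The path contributes $Z$, the bandpass contributes $Z^{-2}$, and the larger mass needed to reach the same flux contributes $ZD^{3/4}$. As a check, Eq.~\eqref{eq:singleband} with $w=0$ and $\beta=3/8$ gives the same slope, $n-1+3\delta/4$.

The result extends from single objects to a catalog. In case (B), $\ln A$ equals $4\mu/3$ plus a function of $z$. The population is therefore proportional to $A^{-3p/4}\,d\ln A\,P(d\omega)$ at every redshift. For $n=1$, the ensembles of light curves at two redshifts then differ only in number density and by the time stretch $(D_2/D_1)^{3/4}$. Any selection on mean fluxes and colors preserves this property. Amplitudes and power-spectrum shapes are unchanged, and two redshifts with equal $D$ have identical variability statistics.

The remaining stretch is small because $D$ has a maximum near $z=1.6$. In flat $\Lambda$CDM with $\Omega_m=0.3$, $H_0D/c$ stays between $0.36$ and $0.41$ for $0.8\le z\le3$. Thus $D^{3/4}$ is constant to $\pm5\%$ over a range in which $Z$ changes by a factor of $2.2$.

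\subsection{Unified Picture: Summary of the Relations}
\label{subsec:summary}

Table~\ref{tab:summary} collects the results for $n=1$. All sources share the path factor $1+z$, and their measured trends differ through the other terms of Eq.~\eqref{eq:master}.

\begin{table}[htbp]
\centering
\caption{Redshift exponent $d\ln\hat\tau/d\ln(1+z)$ of the measured timescale. The first three quasar rows assume mass similarity with case (A) or (B), and the third requires case (B). The last row assumes Eq.~\eqref{eq:Kepler} and $w=0$.}
\label{tab:summary}
\renewcommand{\arraystretch}{1.4}
\begin{tabular}{llcc}
\hline\hline
Source & Held fixed & This work & Ref.~\cite{Lee}\\ \hline
SNe~Ia & rest wavelength & $1+\epsilon$ & $1-b/4$\\
GRB pulse tail & burst, band, threshold & $-(1+2\delta)/(2+\zeta)$ & $1-b/4$\\
QSO & $M$, $L$, rest wavelength & $\gamma+\beta+\alpha/4$ & $1-b/4$\\
QSO & $M$, $L$, band & $\gamma+\beta-3\alpha/4$ & $-1-b/4$\\
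QSO & flux, band & $(8+2\delta)\beta-3(1-w)$ & not treated\\
QSO, self-similar disk & flux, band, $\dot m$ & $3\delta/4$ & not treated\\
\hline\hline
\end{tabular}
\end{table}

\section{Discussion}
\label{sec:discussion}

The relation $\Sigma=1-w$ can be checked without any cosmological input. Zhou et al.~\cite{Zhou} simulated a time-dependent disk model with known masses, and kept the cases in which the baseline bias is small. They report $\tau\propto M^{0.65}\dot m^{0.65}\lambda_r^{1.19}$. These exponents differ from the thin-disk values $(\tfrac12,\tfrac12,2)$, yet they give $\Sigma=0.65+1.19/4=0.95$, close to the value $1$ required at $w=0$. For these exponents, Eq.~\eqref{eq:band} gives a fixed-band trend of $-0.24$, in place of the $-0.99$ of Eq.~\eqref{eq:Lee}.

A second check uses one more assumption. Suppose that $\dot m$ only rescales the temperature, by $\dot m^{1/4}$. In case (A), $H$ then depends on $\xi_2$ and $\eta$ only through $\xi_2+\eta/4$, so $\beta=\alpha/4$. The exponents of $M$ and $\dot m$, which are $\gamma+\beta$ and $\beta$, must then add to $1-w$. Ar\'evalo et al.~\cite{Arevalo} measured both for 4770 quasars, with the sampling forward-modeled. The sums for their five preferred models are all $0.90$ or $0.95$. Ning et al.~\cite{Ning} obtain $0.50\pm0.07$ and $0.27\pm0.04$ from direct damped-random-walk fits, a lower sum that would require $w-C_M\approx0.2$. Both studies use uncertain masses, so these comparisons are indicative.

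The sum rule changes the interpretation of the quasar detection. Brewer, Lewis, and Li~\cite{BLL} find $\alpha=0.96\pm0.12$, $\beta=0.232\pm0.084$, and $\hat n=1.14\pm0.34$ in a regression without mass. Neglecting the covariance of $\alpha$ and $\beta$, this gives
\begin{equation}
\Sigma=0.47\pm0.09 .
\end{equation}
A value well below unity is expected, because the fitted timescales of this sample still grow with the baseline~\cite{Stone}. Under case (B), standard cosmology predicts $\hat n\approx0.5$ for this sample, and not $\hat n=1$. The measured value is higher by about $1.5$--$2\sigma$, depending on the posterior correlations. The evidence against $n=0$ is unaffected, since $n=0$ still predicts $\hat n=0$. The closeness of $\hat n$ to unity, however, is not a calibrated measurement of $n$.

For the null result, the two subsamples of Hawkins~\cite{Hawkins10} have mean redshifts $0.765$ and $1.711$. The predicted timescale ratio is $1.54$ for a fixed clock and $0.65$ from Eq.~\eqref{eq:Lee}. Equation~\eqref{eq:null} gives $1.11\times10^{-0.15\,\Delta{\rm mag}}$ if the distant sample is fainter by $\Delta{\rm mag}$ magnitudes. His reference timescale is $2.2$~yr in both subsamples, and his fitted break timescales have the ratio $0.87\pm0.12$. These correspond to $\Delta{\rm mag}\approx0.3$ and $0.7$. His cut in absolute magnitude should make $\Delta{\rm mag}$ positive, but its value is not reported, so this is a consistency check only.

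The results have different ranges of validity. Equation~\eqref{eq:master} is kinematic. The sum rule needs mass similarity, which gas pressure, atomic opacities, emission lines, and host light can break. It also takes $D_L(z)$ as known, and Eq.~\eqref{eq:catalog} requires fractional errors that do not drift with mass or redshift. Real samples satisfy cases (A) and (B) only approximately, with the residual given by Eq.~\eqref{eq:general}. An errors-in-variables regression~\cite{Kelly} is the natural way to approach case (A).

Equation~\eqref{eq:null} is the most model-dependent result. Like Eq.~\eqref{eq:Lee}, it implies a $\nu^{1/3}$ continuum, which is bluer than observed~\cite{VandenBerk}, and $\alpha=2$, which is steeper than observed~\cite{Hawkins01,Stone,BLL}. It shows that standard dilation can give a null result without tuned evolution. For real surveys, Eq.~\eqref{eq:singleband} is the safer criterion.

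\subsection{Relation to Earlier Scaling Arguments}

Several ingredients used here are known. The bandpass effect is due to Refs.~\cite{Baganoff,Lee}. Baseline bias was quantified by simulation in Ref.~\cite{Kozlowski}. Zhou et al.~\cite{Zhou} showed that it flattens the wavelength exponent, and noted the relevance of their timescale relation to CTD. Tang, Wolf, and Tonry~\cite{Tang} found a common structure function when time is measured in disk timescales, and Wolf et al.~\cite{Wolf} computed the effect of the inner edge on those timescales. Ar\'evalo et al.~\cite{Arevalo} observed that their break timescale, in units of the innermost orbital time, depends mainly on $\dot m/M$. That observation is the empirical form of the second check above.

The method also has precedents. Heinz and Sunyaev~\cite{Heinz} used mass scale invariance to obtain model-independent relations among the exponents of jet emission. Equation~\eqref{eq:twins} is an electromagnetic analogue of the mass--redshift degeneracy of gravitational-wave sources~\cite{Cutler}. Collier et al.~\cite{Collier} eliminated disk parameters in favor of the observed flux in order to derive distances from continuum lags.

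To my knowledge, the sum rule with its correction terms, Eqs.~\eqref{eq:general} and \eqref{eq:sumrule}, its forms \eqref{eq:twins} and \eqref{eq:singleband}, and the cancellation \eqref{eq:null} have not been given before.

\section{Conclusion}
\label{sec:conclusion}

The path factor for every source is $1+z$, independently of the lapse. Measured durations depart from it through the baseline, the bandpass, the detection threshold, and evolution, as described by Eq.~\eqref{eq:master}. The laws of Ref.~\cite{Lee} are special cases of this relation.

For quasars, the fitted redshift exponent is in general not the dilation exponent. Under mass similarity, with an accurate catalog or a scale-free population, the two are related by $n=\hat n/(\gamma+\beta+\alpha/4)$ for any temperature profile, variability mechanism, and estimator. For self-similar thin disks compared at equal flux, dilation, bandpass shift, and mass selection cancel and leave only the weak stretch $D_A^{3/4}$.

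Large time-domain surveys will reduce the statistical error on $\hat n$, but more objects do not reduce the baseline bias. The sum rule and the matched-pair test of Eq.~\eqref{eq:twins} provide a way to remove that bias with the same data.

\end{document}
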